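# Large deviations and resonance transitions in a thermostatted quantum multi-barrier system

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sample of fixed length contains $N$ barriers of random width and is crossed by particles with Maxwellian energies. Colangeli and Rondoni found numerically that the density of its transmission coefficient obeys a large deviation principle, with a rate function that looked smooth and strictly convex. We prove this principle and confirm that shape near the minimum, for all parameters. We then compute the rate function in closed form in the limit of high barriers. It is not convex, and it has infinitely many corners, at each of which the optimal configuration acquires one more resonant level. For almost every temperature, any prescribed number of these singularities is already present at finite barrier height.

## 1. Introduction

In a small conductor, transport coefficients vary from sample to sample, and rare samples may conduct by a mechanism absent from typical ones. Large deviation theory measures how rare such samples are and identifies their structure. Colangeli and Rondoni [1] raised this question for a variant of the Anderson model in which a fixed amount of insulator is cut into $N$ layers of random width. Their simulations indicate that the thermally averaged transmission coefficient concentrates at the value of the regular lattice, and that its density behaves as $e^{-N\zeta(s)}$. In the range they could sample, $\zeta$ appeared smooth and strictly convex.

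Similar numerical evidence was later obtained in an electric field [2], and the limit $N\to\infty$ of the regular lattice was computed rigorously in [3]. For related homogenization problems, a large deviation principle is known for a one-dimensional elliptic equation [4], and almost sure convergence is known for scattering resonances [5]. We know of no proof of the principle proposed in [1], and of no determination of its rate function.

Two older physical ideas guide our analysis. The first is Lifshitz's: low-lying levels come from rare regions almost free of scatterers [6]. The second is that chains of resonant states, or *necklaces*, carry current through opaque media, with an optimal number of links. It is due to Lifshitz and Kirpichenkov [7], Pendry [8] and Tartakovskii et al. [9]; see also [10]. Here we prove that necklaces are optimal among all configurations of the model, and obtain the exact constants.

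Our results are the following.

- The large deviation principle holds for all parameters, with a variational formula for $\zeta$. It also holds for the density, at almost every value.
- Near its minimum $\zeta$ is smooth and strictly convex, with an explicit curvature.
- When the typical transmission is $e^{-2D+o(D)}$ with $D$ large, then for $0<y<2$
$$\zeta(e^{-yD})\sim \mathrm{const}\cdot\frac{\log D}{\sqrt D}\,\min_{n\in\mathbb N,\ n>1/y}\frac{n}{\sqrt{y-1/n}} .$$
The constant is explicit, and it is the same for both laws of disorder used in [1].
- For high barriers $\zeta$ is not convex. For almost every temperature it is not differentiable near $y=\frac76,\frac{19}{30},\frac{37}{84},\dots$, where the optimal $n$ changes.

## 2. The model

We measure lengths in units of the sample length $L$, and energies in units of $\hbar^2/(2m_eL^2)$. Let $\beta>0$ be the ratio of insulating to conducting length, and put $a=1/(1+\beta)$, $b=1-a$. The interval $[0,1]$ contains $N$ barriers of height $V$, separated by $N-1$ wells of width $\delta_N=a/(N-1)$. The barrier widths are
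$$\lambda_i=\frac{b\,\xi_i}{\xi_1+\dots+\xi_N},$$
where the $\xi_i>0$ are independent with density $p$, mean $\mu$ and variance $\sigma^2$. We assume that $p$ is log-concave, that $p(0+)>0$, and that $K(\theta)=\log\mathbb E\,e^{\theta\xi_1}$ is finite for all real $\theta$. The uniform and half-Gaussian laws of [1] both qualify.

The indicator $u_N$ of the barriers belongs to the set $\mathcal U$ of measurable $u:[0,1]\to[0,1]$ with $\int u=b$. This set is compact in the metric
$$d(u,u')=\sup_x\Big|\int_0^x(u-u')\Big| .$$
For $u\in\mathcal U$, let $\mathcal T_u(E)$ be the transmission probability for
$$-\psi''+q\psi=E\psi,\qquad q=Vu\ \text{on }[0,1],\quad q=0\ \text{elsewhere}. \tag{1}$$

A thermostat at temperature $T$ emits energies with law
$$\nu(dE)=\sqrt{\frac{\alpha}{\pi E}}\,e^{-\alpha E}dE,\qquad \alpha=\frac{\hbar^2}{2m_eL^2k_BT}.$$
The dimensionless energies of [1] are $\alpha$ times ours. The transmission coefficient and the mean energy of the transmitted particles are
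$$S[u]=\int\mathcal T_u\,d\nu,\qquad \bar E[u]=\frac1{S[u]}\int E\,\mathcal T_u\,d\nu .$$

Write $S_N=S[u_N]$. Its density $\rho_N$ is defined almost everywhere as the derivative of its distribution function. Let $S_B(N)$ be the value of $S_N$ for equal widths, and let $s_-$, $s_+$ be the minimum and maximum of $S$ on $\mathcal U$. The constant function $u=b$ gives $S_\infty=S[b]$, with
$$\mathcal T_b(E)=\Big[1+\frac{D^4\sin^2\omega}{4E\omega^2}\Big]^{-1},\qquad D=\sqrt{bV},\quad \omega^2=E-D^2 .$$

A *profile* is an integrable $h\ge0$ on $[0,1]$ with $\bar h=\int h>0$. It represents the local mean of $\xi_i$ for $i\approx Nt$. With $g=h/\bar h$, define $u_h\in\mathcal U$ by
$$x(t)=at+b\int_0^tg,\qquad u_h(x(t))=\frac{bg(t)}{a+bg(t)}, \tag{2}$$
and put $F[h]=S[u_h]$. Every $u\in\mathcal U$ with $u<1$ arises in this way, from $g=au/(b(1-u))$.

Let $I(v)=\sup_\theta(\theta v-K(\theta))$. Since $dt=(1-u_h)\,dx/a$, the *cost* of a profile is
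$$\mathcal C[h]=\int_0^1I(h(t))\,dt=\frac1a\int_0^1(1-u_h)\,I\Big(\frac{\bar h\,a\,u_h}{b(1-u_h)}\Big)dx . \tag{3}$$

The function $I$ is finite exactly on the interior of the support of $p$. There it is smooth, with $I''>0$ and $I'=(K')^{-1}$. With the convex function $\chi(r)=r^2/(1+r)$,
$$I(v)\ge c\,\chi(|v-\mu|),\qquad I(v)=\log(1/v)+O(1)\quad(v\to0). \tag{4}$$
The second relation follows from $\mathbb E\,e^{-\theta\xi_1}\asymp1/(1+\theta)$ for $\theta\ge0$. The positive constants $c,C$ may change from line to line.

## 3. The transfer matrix technique

Let $M(E)$ map $(\psi,\psi')(0)$ to $(\psi,\psi')(1)$ for solutions of (1). Matching to plane waves and using $\det M=1$ gives
$$\frac1{\mathcal T}=\frac{2+M_{11}^2+M_{22}^2+EM_{12}^2+M_{21}^2/E}{4}=1+\frac{(M_{11}-M_{22})^2}{4}+\frac{(EM_{12}+M_{21})^2}{4E}. \tag{5}$$

**Lemma 1.** *Fix $V$. Then $S$ is Lipschitz and $\bar E$ is continuous on $\mathcal U$. Moreover, $F$ extends to a $C^\infty$ function of $(h,\alpha)$ in an $L^1$-neighbourhood of every profile.*

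*Proof.* By (5), $\mathcal T=4E/R$, where $R\ge4E$ is a polynomial in $E$ and the entries of $M$. Since $q\ge0$, we have $M_{21}(0)\ge\int q=D^2$. Hence $R\ge c$ for all $E\ge0$, uniformly on $\mathcal U$.

Let $Q(x)=\int_0^xq$. The standard quasi-derivative vector $(\psi,\psi'-Q\psi)$ solves a linear system with matrix
$$\begin{pmatrix}Q&1\\-Q^2-E&-Q\end{pmatrix}.$$
Gronwall's inequality, with the first component weighted by $\sqrt{1+E}$, gives
$$|\mathcal T_u-\mathcal T_{u'}|\le Ce^{C\sqrt E}d(u,u').$$
Integration against $\nu$ and $E\,\nu$ proves the first statement.

In the variable $t$ of (2), $M=Y(1)$, where $Y(0)$ is the identity and
$$Y'=(aA_0+bg(t)A_1)Y,\qquad A_j=\begin{pmatrix}0&1\\ jV-E&0\end{pmatrix}. \tag{6}$$
By the Dyson series, $M$ is an entire function of $g\in L^1$, and each derivative is $O(e^{C\sqrt E})$ on bounded sets. The bound $R\ge c$ persists for real $g$ near a given one. We may therefore differentiate under the integral. ∎

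The next three lemmas concern high barriers, so $\beta$ is fixed and $D\ge1$.

**Lemma 2.** *(i) On an interval of length $\ell$ where $q$ has mean $D^2$, the entries of the transfer matrix have modulus at most $De^{\ell(D+|E|/2D)}$, for all complex $E$.*

*(ii) $M_{22}(0)\ge M_{12}(0)\ge\frac14V^{-3/4}\exp\int_0^1\sqrt q$.*

*Proof.* For (i), the quantity $\mathcal N=|\psi'|^2+D^2|\psi|^2$ satisfies $\mathcal N'\le D^{-1}(q+|E|+D^2)\mathcal N$.

For (ii), take $E=0$, $\psi(0)=0$ and $\psi'(0)=1$. Then $\psi$ is convex, so $\psi\ge x$, $\psi'\ge1$ and $\psi'(1)\ge\psi(1)$. Also
$$(\psi\psi')'=\psi'^2+q\psi^2\ge2\sqrt q\,\psi\psi' .$$
Integrating from $x=V^{-1/2}$ gives $\psi\psi'(1)\ge V^{-1/2}\exp(2\int_0^1\sqrt q-2)$. Finally, $\psi'(1)\le1+V\psi(1)\le2V\psi(1)$. ∎

Let $E_1<E_2<\cdots$ be the Dirichlet eigenvalues of (1) on $[0,1]$, which we call *levels*. They satisfy $E_j\ge\pi^2j^2$. The function $M_{12}$ is entire of order $1/2$, with simple zeros at the levels [11]. Hadamard's theorem gives
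$$M_{12}(E)=M_{12}(0)\prod_j(1-E/E_j). \tag{7}$$
This identity bounds the current that a cluster of levels can carry, whatever the shape of the potential.

**Lemma 3.** *Let $D\to\infty$ along a sequence, with $\alpha$ tending to a positive limit and $u\to b$ in $L^1$. Suppose that the limits $w_j=\lim\alpha E_j/D\in[0,\infty]$ exist and that $w_j\to\infty$ as $j\to\infty$. Put*
$$m(w)=\#\{j:w_j=w\},\qquad J(w)=\begin{cases}w+1/m(w),&m(w)\ge1,\\ w+2,&m(w)=0.\end{cases}$$
*Then, for every closed $A\subset[0,\infty)$,*
$$\limsup\frac1D\log\int_{\alpha E/D\in A}\mathcal T_u\,d\nu\le-\inf_AJ .$$
*The same holds with an extra factor $\alpha E/D$ in the integrand.*

*Proof.* We have $\int\sqrt q=D+o(D)$, so Lemma 2(ii) gives $M_{22}(0)\ge M_{12}(0)\ge e^{D-o(D)}$.

First let $E\le1$. The function $M_{22}$ has a factorization like (7). Its zeros are the Dirichlet–Neumann eigenvalues, which are at least $\pi^2(j-\frac12)^2$. Thus $M_{22}(E)\ge M_{22}(0)\cos\sqrt E$, and $\mathcal T\le e^{-2D+o(D)}$ by (5). This range matters only if $0\in A$, and $J(0)\le2$.

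Now fix $w\ge0$ and write $m=m(w)$. Choose $\eta>0$ so small that no $w_j\ne w$ lies within $3\eta$ of $w$. Let $E\ge1$ satisfy $|\alpha E/D-w|\le\eta$, and put $\Lambda=(w+2\eta)D/\alpha$. For large $D$, the factors in (7) fall into three groups.

- If $w_j>w$, then $E_j\ge\Lambda$, so $E/E_j\le1-c$. The product of these factors is at least
$$\exp\Big(-CE\sum_j\min\{\Lambda^{-1},(\pi j)^{-2}\}\Big)\ge e^{-C\sqrt D}.$$
- The finitely many factors with $w_j<w$ have modulus at least $c$.
- Each of the $m$ remaining factors has modulus at least $r/\Lambda$, where $r$ is the distance from $E$ to the nearest of these $m$ levels.

Since $\mathcal T\le4/(EM_{12}^2)$, we obtain
$$\mathcal T\le\min\{1,\;e^{-2D+o(D)}r^{-2m}\}.$$
The Lebesgue integral of this bound over the window is at most $e^{-2D+o(D)}$ if $m=0$. If $m\ge1$, it is at most $e^{-D/m+o(D)}$, because $\int_0^\infty\min\{1,(\epsilon/r)^{2m}\}\,dr\le2\epsilon$.

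The density of $\nu$ on the window is at most $Ce^{-(w-\eta)D}$. The window therefore contributes at most $e^{-D(J(w)-\eta)+o(D)}$.

Cover $A\cap[0,w^*]$ by finitely many such windows, centred in $A$, with arbitrarily small $\eta$. The range $\alpha E/D>w^*$ contributes at most $e^{-w^*D+o(D)}$, and $w^*$ is arbitrary. The extra factor affects none of these estimates. ∎

A periodic structure attains this bound. Given $n\ge1$ and $w>0$, put $\ell=\pi\sqrt{\alpha/(wD)}$ and divide $[0,1]$ into $n$ equal cells. The *necklace* $u^{n,w}$ equals $u_0=1/(D\log D)$ on the central interval of length $\ell$ in each cell. Elsewhere it equals the constant $u_1=b+O(D^{-1/2})$ that makes its integral $b$.

**Lemma 4.** *As $D\to\infty$, $S[u^{n,w}]\ge e^{-D(w+1/n)-o(D)}$.*

*Proof.* Let $P(E)$ be the transfer matrix of one cell. Let $\varphi_e,\varphi_o$ be the solutions with data $(1,0)$ and $(0,1)$ at its centre. By symmetry, $P_{11}=P_{22}$ and
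$$EP_{12}+P_{21}=2(E\varphi_e\varphi_o+\varphi_e'\varphi_o'),$$
with the right side evaluated at the right end of the cell.

Take $E\asymp D$, and put $\omega_0^2=E-Vu_0$ and $\kappa^2=Vu_1-E$. Then $\omega_0^2\sim E$ and $\kappa\sim D$. At the edge of the central interval,
$$\varphi_e+\frac{\varphi_e'}\kappa=\cos\frac{\omega_0\ell}2+o(1),\qquad \omega_0\Big(\varphi_o+\frac{\varphi_o'}\kappa\Big)=\sin\frac{\omega_0\ell}2+o(1).$$
These are the coefficients of the growing exponential in the remaining length $(1/n-\ell)/2$. Hence
$$EP_{12}+P_{21}=\frac{(E+\kappa^2)\,e^{\kappa(1/n-\ell)}}{4\omega_0}\,\big(\sin\omega_0\ell+o(1)\big).$$
For any fixed small $\eta>0$, this changes sign between the energies $(1\pm\eta)^2\pi^2/\ell^2=(1\pm\eta)^2wD/\alpha$. Let $E_*$ be a zero between them.

Put $\hat P=\Delta P\Delta^{-1}$, with $\Delta=\mathrm{diag}(\sqrt E,1)$. At $E_*$ this matrix has equal diagonal entries, opposite off-diagonal entries and determinant one, so it is a rotation. Lemma 2(i) and Cauchy's estimate give $\|d\hat P/dE\|\le e^{D/n+o(D)}$ for $|E-E_*|\le1$. Thus $\|\hat P\|\le2$ on an interval of length $e^{-D/n-o(D)}$ around $E_*$.

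On that interval (5) gives
$$\mathcal T=\frac4{2+\|\hat P^n\|_{\rm HS}^2}\ge\frac{4}{2+2\cdot4^n}.$$
Integrate against $\nu$ and let $\eta\to0$. ∎

## 4. Analytical results

### 4.1. The large deviation principle

Define
$$\zeta(s)=\inf\{\mathcal C[h]:F[h]=s\}. \tag{8}$$

**Theorem 1.** *The following hold for all $V,\alpha,\beta>0$.*

*(a) $S_N$ satisfies a large deviation principle with speed $N$ and good rate function $\zeta$, and the infimum (8) is attained when finite. The function $\zeta$ vanishes only at $S_\infty$, and $S_B(N)=S_\infty+O(1/N)$. It is infinite outside $[s_-,s_+]$, finite on $(s_-,s_+)$, and strictly monotone there on each side of $S_\infty$.*

*(b) For almost every $s$,*
$$\lim_{N\to\infty}-\frac1N\log\rho_N(s)=\zeta(s).$$

*(c) Near $S_\infty$, $\zeta$ is $C^\infty$ with $\zeta''>0$, and*
$$\frac1{\zeta''(S_\infty)}=\Big(\frac{abV\sigma}{\mu}\Big)^2\Big[\int_0^1G^2-\Big(\int_0^1G\Big)^2\Big],$$
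*where*
$$G(t)=\int\frac{D^2(2E-D^2)\,\mathcal T_b(E)^2}{4E}\;\frac{\sin\omega}{\omega}\;\frac{1-\cos(\omega(1-2t))}{\omega^2}\,\nu(dE).$$

*Proof of (a).* The scheme is the usual one, a sample-path principle followed by contraction; compare [4].

Let $H_N$ interpolate linearly the values $H_N(i/N)=N^{-1}\sum_{j\le i}\xi_j$. Mogulskii's theorem [12, §5.1] applies because $K$ is finite. It states that $H_N$ obeys a large deviation principle in the uniform norm, with good rate function $\int I(H')$ on absolutely continuous paths starting at $0$, and $+\infty$ otherwise. All $H_N$, and all paths of finite rate, are nondecreasing with $H(1)>0$. We may therefore restrict to such paths [12, Lemma 4.1.5].

For such a path define $W_H$ by
$$W_H\big(at+bH(t)/H(1)\big)=at,$$
and put $u^H=1-W_H'\in\mathcal U$. If $H$ is the primitive of $h$, then $u^H=u_h$. The map $H\mapsto u^H$ is continuous, since
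$$d(u^H,u^{\tilde H})\le b\,\|H/H(1)-\tilde H/\tilde H(1)\|_\infty .$$

Let $W_N(x)=\int_0^x(1-u_N)$. For $1\le i\le N-1$ we have $(i-1)\delta_N\le ai/N\le i\delta_N$. The point $x_i=ai/N+\sum_{j\le i}\lambda_j$ therefore lies in the $i$-th well, and
$$W_N(x_i)=ai/N=W_{H_N}(x_i).$$
These equalities also hold for $i=0,N$. Both functions are monotone, so $d(u_N,u^{H_N})\le a/N$ for every configuration.

By Lemma 1, $S_N=S[u^{H_N}]+O(1/N)$ uniformly. This gives the assertion on $S_B(N)$. The contraction principle and exponential equivalence [12, §4.2] give the large deviation principle and the existence of minimizers.

Only $h=\mu$ has zero cost. If $h$ is a minimizer for $s\ne S_\infty$, the profiles $\mu+r(h-\mu)$, $0\le r<1$, cost at most $r\zeta(s)$. Their values of $F$ cover every number strictly between $S_\infty$ and $s$. This proves strict monotonicity.

Finally, functions bounded away from $0$ and $1$ are dense in $\mathcal U$. Each comes from a profile of finite cost, namely a small multiple of its $g$. Hence $\zeta$ is finite on $(s_-,s_+)$.

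*Proof of (b).* Let $A$ be a closed interval, let $\zeta_0<\inf_A\zeta$, and let $\eta>0$. For large $N$, $\int_A\rho_N\le e^{-N\zeta_0}$. The set of $s\in A$ with $\rho_N(s)>e^{-N(\zeta_0-\eta)}$ thus has Lebesgue measure at most $e^{-N\eta}$. Apply the Borel–Cantelli lemma for all rational choices of $A,\zeta_0,\eta$. By lower semicontinuity of $\zeta$,
$$\limsup N^{-1}\log\rho_N(s)\le-\zeta(s)\quad\text{for almost every }s .$$

For the converse we use the inequality of Kannan, Lovász and Simonovits [13], in the form given by Bobkov [14]. If $X\in\mathbb R^N$ has a log-concave law, $B$ is a Borel set and $B^r$ is its Euclidean $r$-neighbourhood, then
$$\liminf_{r\downarrow0}\frac{\mathbb P(X\in B^r\setminus B)}r\ge\frac{c}{(\mathbb E|X|^2)^{1/2}}\min\{\mathbb P(X\in B),\mathbb P(X\notin B)\}, \tag{9}$$
with $c$ universal.

Fix $0<\epsilon<\mu$ and let $\Omega=\{\sum\xi_i\ge\epsilon N\}$. Then $\mathbb P(\Omega^c)\le e^{-NI(\epsilon)}$. As $\Omega$ is convex, the vector $(\xi_i)$ conditioned on $\Omega$ is log-concave, and its second moment is $O(N)$.

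A change of the widths displaces each well by at most $\sum|\lambda_i-\lambda_i'|$, and so changes $W_N$ by at most this amount. By Lemma 1, $S_N$ is therefore Lipschitz on $\Omega$, with Euclidean constant $C/(\epsilon\sqrt N)$. Applying (9) to $B=\Omega\cap\{S_N\le s\}$ yields
$$\rho_N(s)\ge c\,\epsilon\,\Big(\min\{\mathbb P(S_N\le s),\mathbb P(S_N>s)\}-e^{-NI(\epsilon)}\Big)$$
wherever $\rho_N(s)$ exists.

Let $s\in(s_-,s_+)\setminus\{S_\infty\}$ be a continuity point of $\zeta$. By monotonicity, this excludes only countably many values. Part (a) bounds the minimum above from below by $e^{-N\zeta(s)-o(N)}$. By (4), we can choose $\epsilon$ with $I(\epsilon)>\zeta(s)$, which completes the proof.

*Proof of (c).* We first compute the gradient of $F$ at $h=\mu$. Put $\bar A=aA_0+bA_1$. A variation $\delta h$ gives $\delta g=(\delta h-\int\delta h)/\mu$, which has mean zero. By (6),
$$\delta M=abV\int_0^1\delta g(t)\,e^{(1-t)\bar A}\begin{pmatrix}0&0\\1&0\end{pmatrix}e^{t\bar A}\,dt .$$
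It follows that
$$E\,\delta M_{12}+\delta M_{21}=abV\,\frac{E+\omega^2}{2\omega^2}\int_0^1\delta g(t)\cos(\omega(1-2t))\,dt .$$
At $u=b$ we have $M_{11}=M_{22}$ and $EM_{12}+M_{21}=D^2\sin\omega/\omega$. Differentiating (5) now gives
$$\nabla F[\mu]=\frac{abV}\mu\Big(G-\int_0^1G\Big).$$

The function $G$ is not constant. Otherwise its Taylor coefficients at $t=\frac12$ would give $\int f(E)(E-D^2)^j\,d\nu=0$ for all $j\ge0$, where $f=(2E-D^2)\mathcal T_b^2\sin\omega/(E\omega)$ is bounded. As $\nu$ decays exponentially, the Laplace transform of $f\nu$ would vanish identically. This is impossible, since $f\not\equiv0$.

By Lemma 1 and the implicit function theorem in $L^\infty$, the equation $h=K'(\theta\nabla F[h])$ has a smooth family of solutions for small $\theta$:
$$h_\theta=\mu+\theta\sigma^2\nabla F[\mu]+O(\theta^2).$$
They satisfy $I'(h_\theta)=\theta\nabla F[h_\theta]$.

Let $h$ be any profile. Put $r=\|h-h_\theta\|_1$ and $\mathcal L=\int\nabla F[h_\theta](h-h_\theta)$. Then
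$$\mathcal C[h]-\mathcal C[h_\theta]-\theta\mathcal L\ge c\,\chi(r),\qquad |F[h]-F[h_\theta]-\mathcal L|\le C\chi(r).$$
The first bound follows from convexity of $I$, positivity of $I''$ near $\mu$, and Jensen's inequality. The second follows from Lemma 1 for small $r$, and from $0\le F\le1$ otherwise.

Thus, for small $|\theta|$, $h_\theta$ is the global minimizer of $\mathcal C-\theta F$. With $s(\theta)=F[h_\theta]$, this gives $\zeta(s(\theta))=\mathcal C[h_\theta]$. Since $s'(0)=\sigma^2\int(\nabla F[\mu])^2>0$, the function $s(\theta)$ is locally invertible. Differentiation gives $\zeta'(s(\theta))=\theta$ and $\zeta''=1/s'$. ∎

### 4.2. The rate function for high barriers

Put
$$\gamma_D=\pi(1+\beta)\sqrt\alpha\;\frac{\log D}{\sqrt D},\qquad Z(y)=\min_{n\in\mathbb N,\ n>1/y}\frac n{\sqrt{y-1/n}} .$$

We have $Z(y)\le z$ if and only if $y\ge\min_n(1/n+n^2/z^2)$. The expression in brackets is convex in $n$, and its values at $n$ and $n+1$ agree when $z^2=n(n+1)(2n+1)$. Hence $n$ is optimal in $Z(y)$ exactly for $y_n\le y\le y_{n-1}$, where $y_0=2$ and
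$$y_n=\frac{3n^2+3n+1}{n(n+1)(2n+1)}\qquad(n\ge1).$$
At $y_n$ the right and left slopes of $Z$ are in the ratio $(n+1)^2:n^2$.

**Theorem 2.** *Fix $\beta$ and $p$, and let $D\to\infty$. Uniformly for $\alpha$ in compact subsets of $(0,\infty)$ and $y$ in compact subsets of $(0,2)$,*
$$\zeta(e^{-yD})=\gamma_D\,\big(Z(y)+o(1)\big). \tag{10}$$
*Both $s_-$ and $S_\infty$ equal $e^{-2D+o(D)}$, so $\zeta(e^{-yD})$ is eventually infinite for $y>2$.*

*Suppose also that $y\to y_*\in(0,2)$, and choose any minimizers of (8) at $s=e^{-yD}$. Every subsequence has a further subsequence along which, for some $n$ optimal in $Z(y_*)$,*
$$\frac{\alpha E_1}D,\ \dots,\ \frac{\alpha E_n}D,\ \frac{\alpha\bar E}D\ \longrightarrow\ y_*-\frac1n . \tag{11}$$

The remaining ingredient is the price of a low level.

**Lemma 5.** *Let $z>0$. If $\mathcal C[h]\le(z+o(1))\gamma_D$, then $u_h\to b$ in $L^1$, and $\liminf\alpha E_j/D\ge j^2/z^2$ for every $j$.*

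*Proof.* By (4) and Jensen's inequality, $h\to\mu$ in $L^1$. Hence $\bar h\to\mu$ and
$$\int|u_h-b|\,dx=ab\int|g-1|\,dt\to0 .$$

We may assume $E_j=O(D)$. Let $\mathcal W=\{x\in[0,1]:q(x)\le E_j\log D\}$. On $\mathcal W$ we have $u_h=O(\log D/D)$, so by (4) the integrand on the right of (3) is at least $(1-o(1))\log D$. Therefore
$$|\mathcal W|\le(z+o(1))\,\pi\sqrt{\alpha/D}. \tag{12}$$

Put $k=\sqrt{E_j}$. The Prüfer angle of the $j$-th eigenfunction, defined by $\tan\vartheta=k\psi/\psi'$, goes from $0$ to $j\pi$ and satisfies
$$\vartheta'=k-\frac qk\sin^2\vartheta\le k .$$
Outside $\mathcal W$, $\vartheta'\le0$ whenever $\sin^2\vartheta\ge1/\log D$. The angle can thus advance through this range only while $x\in\mathcal W$, which gives
$$j\big(\pi-2\arcsin(\log D)^{-1/2}\big)\le k\,|\mathcal W| .$$
Combine this with (12). ∎

*Proof of Theorem 2.* It suffices to consider sequences along which $\alpha$ converges and $y\to y_*$.

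*The typical value.* For $u=b$ all levels exceed $D^2$, so Lemma 3 gives $S_\infty\le e^{-2D+o(D)}$. Lemma 2(i) and (5), used for $1\le E\le2$, give $s_-\ge cD^{-2}e^{-2D}$.

*Upper bound.* Let $n$ be optimal for $y_*$, and take $0<w<y_*-1/n$. Represent $u^{n,w}$ by the profile with $\bar h=\mu$.

By (3) and (4), its central intervals cost $(1+o(1))\,n\ell\log D/a$. Elsewhere $h=\mu+O(D^{-1/2})$, at a cost $O(1/D)$. The total cost is $(n/\sqrt w+o(1))\gamma_D$.

By Lemma 4, $S[u^{n,w}]\ge e^{-yD}>S_\infty$ for large $D$. Monotonicity of $\zeta$, followed by $w\uparrow y_*-1/n$, gives
$$\limsup\zeta(e^{-yD})/\gamma_D\le Z(y_*).$$

*Lower bound.* Take minimizers. Pass to a subsequence along which $\zeta(e^{-yD})/\gamma_D\to z\le Z(y_*)$ and all the limits $w_j$ exist. Lemma 5 gives $w_j\ge j^2/z^2$, read as $\infty$ if $z=0$. Lemma 3 then applies, and gives $\inf J\le y_*<2$.

The set $\{J<2\}$ is finite, so there is a point $w$ with $J(w)\le y_*$. For any such point, $n=m(w)\ge1$. The largest index $j$ with $w_j=w$ is at least $n$. Consequently
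$$y_*\ \ge\ w+\frac1n\ \ge\ \frac{j^2}{z^2}+\frac1n\ \ge\ \frac{n^2}{z^2}+\frac1n . \tag{13}$$
It follows that $z\ge n/\sqrt{y_*-1/n}\ge Z(y_*)$, which proves (10).

*The minimizers.* Since $z=Z(y_*)$, all inequalities in (13) are equalities. Hence $n$ is optimal, $j=n$, and
$$w=w_1=\dots=w_n=y_*-1/n .$$
In particular $w_1$ is the only point with $J\le y_*$, and $\inf_{w\ne w_1}J(w)>y_*$. By Lemma 3, energies with $\alpha E/D$ outside any neighbourhood of $w_1$ contribute $o(e^{-yD})$ to both $\int\mathcal T\,d\nu$ and $\int(\alpha E/D)\,\mathcal T\,d\nu$. This proves (11). ∎

### 4.3. Transitions at finite barrier height

A corner in a limit of functions need not come from a singularity of the functions themselves. Here it does, because the mean transmitted energy (11) jumps.

**Theorem 3.** *Let $\mathcal A\subset(0,\infty)$ be a compact interval.*

*(a) For all large $D$ and all $\alpha\in\mathcal A$, $\zeta$ is not convex.*

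*(b) Fix $n\ge1$ and $\delta>0$. For each sufficiently large $D$, and for almost every $\alpha\in\mathcal A$, there is a $y$ with $|y-y_n|\le\delta$ such that $\zeta$ is not differentiable at $e^{-yD}$.*

*Proof of (a).* Since $\zeta(S_\infty)=0$, convexity would imply $\zeta(e^{-3D/2})\le e^{-D/2}\zeta(e^{-D})$. By (10), the ratio of these two values of $\zeta$ tends to $Z(3/2)/Z(1)=1/2$.

*Proof of (b).* Shrink $\delta$ so that $8\delta<1/(n(n+1))$ and the window $|y-y_n|\le\delta$ lies inside $(y_{n+1},y_{n-1})$. For $m\in\{n,n+1\}$, say that a minimizer has *type $m$* if
$$|\alpha\bar E/D-(y_n-1/m)|\le2\delta .$$
The two ranges are separated by a gap of at least $4\delta$.

By (11), for large $D$ every minimizer with $y$ in the window and $\alpha\in\mathcal A$ has one of these types. Only type $n$ occurs at $y_n+\delta$, and only type $n+1$ at $y_n-\delta$. Fix such a $D$, and put
$$f(y,\alpha)=\zeta(e^{-yD}),\qquad \Phi(h,\alpha)=-\frac1D\log F[h],\qquad \tau=\partial_\alpha\Phi=\frac1D\Big(\bar E-\frac1{2\alpha}\Big).$$
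Let $\mathcal B$ be the set of $(y,\alpha)$, with $y$ in the window and $\alpha\in\mathcal A$, at which both types of minimizer exist and $f(\cdot,\alpha)$ is differentiable.

*Step 1: differentiability forces coexistence.* Suppose $f(\cdot,\alpha)$ is differentiable, hence continuous, throughout the window. The sublevel sets of the cost are compact in the path topology of §4.1, and $S$ and $\bar E$ are continuous. So the set of $y$ admitting a minimizer of a given type is closed.

These two closed sets are nonempty and cover an interval, so they intersect. Thus $\alpha$ lies in the projection of $\mathcal B$. It remains to show that this projection is a null set.

*Step 2: an upper estimate.* Let $(y,\alpha)\in\mathcal B$, put $\theta=\partial_yf(y,\alpha)$, and let $h$ be a minimizer there. Since $h\not\equiv\mu$, there is a set of positive measure on which $h$ stays in a compact interval that avoids $\mu$ and on which $I$ is finite. Let $\phi$ be the indicator of this set. Then $\epsilon\mapsto\mathcal C[h+\epsilon\phi]$ is smooth near $0$, with nonzero derivative.

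By (8),
$$f(\Phi(h+\epsilon\phi,\alpha),\alpha)\le\mathcal C[h+\epsilon\phi],$$
with equality at $\epsilon=0$. Hence $\theta\,\partial_\epsilon\Phi=\partial_\epsilon\mathcal C\ne0$ at $\epsilon=0$. In particular, $\theta\neq0$ and $\partial_\epsilon\Phi\ne0$.

For a nearby point $(y',\alpha')=(y+\Delta y,\alpha+\Delta\alpha)$, we can therefore solve $\Phi(h+\epsilon\phi,\alpha')=y'$ for $\epsilon$, by Lemma 1 and the implicit function theorem. With $|\Delta|=|\Delta y|+|\Delta\alpha|$, this gives
$$f(y',\alpha')\le f(y,\alpha)+\theta\big(\Delta y-\tau(h,\alpha)\Delta\alpha\big)+O(|\Delta|^2). \tag{14}$$

*Step 3: a lower estimate.* Let $h'$ be a minimizer at $(y',\alpha')$. Since $s_->0$, the derivative $\partial_\alpha^2\Phi$ is bounded uniformly over profiles. Hence
$$\Phi(h',\alpha)=y'-\tau(h',\alpha')\Delta\alpha+O(\Delta\alpha^2).$$
Using $h'$ as a competitor at the parameter $\alpha$, we obtain
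$$f(y',\alpha')\ge f(\Phi(h',\alpha),\alpha)=f(y,\alpha)+\theta\big(\Delta y-\tau(h',\alpha')\Delta\alpha\big)+o(|\Delta|). \tag{15}$$

*Step 4: conclusion.* Together, (14) and (15) give
$$\theta\,\big(\tau(h,\alpha)-\tau(h',\alpha')\big)\Delta\alpha\le o(|\Delta|).$$
If $(y',\alpha')$ also belongs to $\mathcal B$, we may take $h$ and $h'$ of opposite types, in either order. Because of the gap between the types, one order makes the left side at least $c|\Delta\alpha|$. Thus $\Delta\alpha=o(|\Delta y|)$ along $\mathcal B$, at every point of $\mathcal B$.

For each integer $j$, consider the points of $\mathcal B$ at which $|\Delta\alpha|\le|\Delta y|$ holds for all points of $\mathcal B$ within distance $1/j$. Cut this set into pieces of diameter less than $1/j$. This expresses $\mathcal B$ as a countable union of graphs of Lipschitz functions $\alpha(y)$, each with zero derivative relative to its domain. The image of such a function is a null set, and so is the projection of $\mathcal B$. ∎

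## 5. Concluding remarks

The large deviation principle observed in [1] holds for all parameters, and near the typical value its rate function has the shape reported there. For high barriers that shape does not extend to the tail.

Formula (10) expresses a balance of three terms. Opening $n$ nearly empty wells of width $\ell$ costs $n\ell(1+\beta)\log D$. Reaching their common level requires the Boltzmann factor $e^{-\alpha\pi^2/\ell^2}$. The resulting band has width $e^{-D/n}$. Lemmas 3 and 5 show that no other arrangement does better. Since $\gamma_D\to0$, the cost per barrier of an exponentially large enhancement of the current decreases to zero as the barriers become higher.

The results have the following limits. The limit $N\to\infty$ is taken before $D\to\infty$, and we give no threshold for $D$, so nothing is claimed about singularities at the parameters simulated in [1]. The density limit is proved for almost every $s$. Non-differentiability at finite $D$ is proved for almost every temperature, and the proof does not determine the local form of the singularity.
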